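\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Var}{Var}

\title{Almost every sign matrix is determined by its Gram matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
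\maketitle

\begin{abstract}
Hadamard matrices are the $\{\pm1\}$ solutions of $XX^T=n\,\Id$. Ferber, Jain and Zhao conjectured that there are only $2^{O(n\log n)}$ of them, roughly as many as symmetry produces from one. We solve the corresponding counting problem exactly for a typical right-hand side. Let $M$ be a uniformly random $k\times n$ sign matrix with $k\ge Cn(\log\log n)^3/\log n$. The probability that $XX^T=MM^T$ has a $\{\pm1\}$ solution other than the signed column permutations of $M$ is $(1+o(1))\binom n4 2^{1-k}$, and asymptotically the only obstruction is a classical switching operation on four columns. The range of $k$ is optimal up to the factor $(\log\log n)^3$. Uniqueness also holds for an arbitrary sign matrix, such as a Hadamard matrix, once each entry has been flipped with a small constant probability. The proof combines the reverse Minkowski theorem with a nonlinear version of Odlyzko's bound: an orthogonal matrix which keeps a fraction $e^{-h}$ of the discrete cube inside the discrete cube differs from a signed permutation by a matrix of rank $O(h)$.
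\end{abstract}

\section{Introduction}

\subsection{The number of sign matrices with a given Gram matrix}

A \emph{sign matrix} is a matrix with entries in $\{\pm1\}$. Given $G$, how many $k\times n$ sign matrices $X$ satisfy
\begin{equation}\label{eq:gram}
XX^T=G\,?
\end{equation}
Permuting and negating columns preserves \eqref{eq:gram}, so the solutions come in orbits of size at most $2^nn!$. For $k=n$ and $G=n\,\Id$, the solutions are the Hadamard matrices. Ferber, Jain and Zhao \cite{FJZ} showed by anti-concentration that their number $H(n)$ is at most $2^{(1-c)n^2/2}$, and conjectured that $H(n)=2^{O(n\log n)}$.

A simple heuristic lies behind such a prediction. The system \eqref{eq:gram} has $kn$ binary unknowns and about $k^2/2$ equations, each of which should cost about $\frac12\log_2n$ bits. It therefore becomes overdetermined when $k$ passes $4n/\log_2n$, and from then on it should have few solutions beyond those that are forced. The Fourier-analytic counts of de Launey and Levin \cite{dLL} and Davis \cite{Davis} apply to $k=O(n^{1/3})$, on the other side of this point. In this paper we prove the heuristic, in an exact form, for almost every $G$ that has a solution.

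\begin{definition}
A \emph{partner} of a sign matrix $M$ is a sign matrix $M'$ of the same dimensions with $M'M'^T=MM^T$. We call $M$ \emph{rigid} if each of its partners arises from $M$ by permuting and negating columns.
\end{definition}

Rigidity has a local obstruction. Four columns form a \emph{closed quadruple} if their entrywise product is a constant vector. After negating one of them if necessary, the product is the all-ones vector. The orthogonal matrix $\Id_4-\frac12J_4$, where $J_4$ is the all-ones matrix, fixes the six balanced vectors in $\{\pm1\}^4$ and negates the two constant ones. Applying it to the four columns therefore gives a partner, and usually a new one. This \emph{switching} is a standard source of inequivalent Hadamard matrices; see Orrick \cite{Orrick}. Our main result says that for a random matrix nothing else matters.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $n$ be sufficiently large, let $k\ge Cn(\log\log n)^3/\log n$, and let $M$ be a uniformly random $k\times n$ sign matrix. Then
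\[
\Pr[M\text{ is not rigid}]=\left(1+O(e^{-ck})\right)\binom n4 2^{1-k}.
\]
Moreover, the probability that $M$ is not rigid and has no closed quadruple is at most $(1/2-c)^k$.
\end{theorem}

In particular, for almost every $n\times n$ sign matrix $M$, exactly $2^nn!$ sign matrices have Gram matrix $MM^T$. The form of the answer resembles that of the singularity problem for random sign matrices, where the simplest local obstruction also gives the asymptotics \cite{HSW}. The range of $k$ is nearly the largest possible.

\begin{proposition}\label{prop:lower}
Fix $\varepsilon>0$. If $\log^2n\le k\le(4-\varepsilon)n/\log_2n$, then a uniformly random $k\times n$ sign matrix is rigid with probability $o(1)$.
\end{proposition}

The uniqueness results that we know of concern matrices with more rows than columns. For $k\ge n+C$, Kahn, Koml\'os and Szemer\'edi \cite{KKS}, extending Odlyzko \cite{Odlyzko}, showed that the span of the columns of $M$ typically contains no sign vectors except these columns and their negatives. This implies rigidity, and the same idea is used for binary matrix factorization in \cite{SHL}. Kueng and Tropp \cite{KT} recover the columns efficiently under a condition that requires $k>\binom n2$. Such arguments read the columns off the column space of $G$, which for $k\le n$ is typically all of $\R^k$. A different question about partners, namely how often $M^T$ is a partner of $M$, is the normality problem studied in \cite{FJZ,Young}.

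Our method does not need the uniform distribution. Write $\C_n=\{\pm1\}^n$. For $0<p\le1/2$, call a random vector in $\C_n$ \emph{$p$-random} if its coordinates are independent and each takes each value with probability at least $p$.

\begin{theorem}\label{thm:smoothed}
For every $0<p\le1/2$ there is $C=C(p)$ with the following property. Let $n$ be sufficiently large, let $k\ge Cn(\log\log n)^3/\log n$, and let $M$ be a $k\times n$ matrix with independent $p$-random rows. With probability at least $1-n^C(1-p)^k$, the matrix $M$ is rigid, and so is every sign matrix obtained from $M$ by appending rows.
\end{theorem}

Thus any $n\times n$ sign matrix becomes rigid with high probability if each entry is flipped independently with probability $p$. It is also enough to resample $Cn(\log\log n)^3/\log n$ of its rows.

\begin{remark}
These are average-case and smoothed statements. They do not bound the number of solutions of \eqref{eq:gram} for a prescribed $G$, and in particular they do not determine the order of magnitude of $\log H(n)$. We also leave open whether $4n/\log_2n$ is the exact threshold for rigidity.
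\end{remark}

\subsubsection{The approach}

The method of \cite{FJZ} builds a solution row by row and bounds the number of choices at each step. This alone cannot prove rigidity, because the first $n/\log n$ rows of $M$ typically have $2^{\Omega(n^2/\log n)}$ partners. We accept a loss of about this size in a union bound, and pay for it with the randomness of the other rows.

Let $x_i$ and $y_i$ be the rows of $M$ and of a partner. Some orthogonal matrix sends each $x_i$ to $y_i$, but there are far too many candidates for a union bound. We show, using the geometry of numbers, that $O(n\log\log n/\log n)$ suitably chosen pairs $(x_i,y_i)$ determine an orthogonal matrix $Q$ and a small set $T$ such that $y_i-Qx_i\in T$ for all $i$. The other rows of $M$ are independent of the chosen ones. By the inequality in the next subsection, most of them must then satisfy $y_i\approx\pi x_i$ for one signed permutation $\pi$.

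Once $y_i$ is known to be near $\pi x_i$, the chosen pairs are cheaper to describe, and repeating the argument halves the distance. When the distance is small enough, a union bound organized by rank shows that the partner differs from $M$ in boundedly many columns. What remains is a finite problem, whose extremal case is the closed quadruple.

\subsection{A nonlinear Odlyzko inequality}

Odlyzko's bound \cite{Odlyzko} says that a linear map of rank $r$ sends at most a fraction $2^{-r}$ of $\C_n$ to any given point. We need a version in which the target is the whole set $\C_n$. Signed permutation matrices preserve $\C_n$, so the rank has to be measured relative to them. Let $d(\cdot,\cdot)$ denote Hamming distance.

\begin{theorem}\label{thm:odlyzko}
To every $n\times n$ orthogonal matrix $Q$ one can assign a signed permutation matrix $\pi=\pi(Q)$ such that, for every $p$-random $x$, every $b\in\R^n$ and every $m>0$,
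\begin{align}
\Pr[Qx+b\in\C_n]&\le e^{-c\rank(Q-\pi)},\label{eq:rank}\\
\Pr[Qx+b\in\C_n\text{ and }d(Qx+b,\pi x)\ge m]&\le2e^{-cm}.\label{eq:far}
\end{align}
Here $c>0$ depends only on $p$.
\end{theorem}

\begin{remark}
Inequality \eqref{eq:rank} is sharp up to the value of $c$. Let $Q$ be the direct sum of an identity matrix and $r$ copies of $\Id_4-\frac12J_4$. It keeps a fraction $2^{-r}$ of $\C_n$ inside $\C_n$. For every signed permutation $\pi$, the integer matrix $2(Q-\pi)$ has rank $r$ modulo $2$, so $\rank(Q-\pi)\ge r$.
\end{remark}

Aaronson and Nguyen \cite{AN} used inverse Littlewood--Offord theory to describe the orthogonal matrices for which $\Pr[Qx\in\C_n]\ge n^{-C}$. We need exponentially small probabilities, and we reach them through convexity.

\subsection{Recovering a set system from its codegrees}

The \emph{codegrees} of a multiset $\{A_1,\dots,A_n\}$ of subsets of $[k]$ are the numbers $\lambda(u,v)=|\{j:u,v\in A_j\}|$, where $u=v$ is allowed. Theorem~\ref{thm:main} shows that they typically determine the sets, even when there are many more sets than points.

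\begin{corollary}\label{cor:sets}
Let $n$ and $k$ be as in Theorem~\ref{thm:main}, and let $A_1,\dots,A_n$ be independent uniformly random subsets of $[k]$. The probability that a different multiset of $n$ subsets has the same codegrees is $(1+o(1))\binom n42^{-k}$.
\end{corollary}

Theorem~\ref{thm:smoothed} can also be compared with the coin-weighing theorem of Erd\H{o}s and R\'enyi \cite{ER}, by which a vertex of the cube is determined by its distances to $O(n/\log n)$ known random vertices. With slightly more random vertices, their positions need not be known: the mutual distances determine them up to a symmetry of the cube.

\section{Tools}

Throughout, $n$ is sufficiently large, logarithms are natural unless a base is shown, and $\ell=\log n$. The Euclidean norm is $|\cdot|$. Constants $c,C>0$ depend only on $p$ and may change from line to line.

\subsection{Concentration and anti-concentration}

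\begin{lemma}\label{lem:basic}
Let $x\in\C_n$ be $p$-random.
\begin{enumerate}
\item[(a)] If $B$ has rank $r$, then $\Pr[Bx=v]\le(1-p)^r$ for all $v$.
\item[(b)] If $w\in\R^n$ has $u\ge1$ nonzero coordinates, then $\Pr[\langle w,x\rangle=a]\le C/\sqrt u$ for all $a$.
\item[(c)] If $q$ is a unit vector other than a signed basis vector, then $\Pr[\langle q,x\rangle+\beta\in\{\pm1\}]\le1-p$ for all $\beta\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Odlyzko's argument: choose $r$ independent columns of $B$ and condition on the other coordinates of $x$. Part (b) is the Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos} and Rogozin \cite{Rogozin}. For (c), take $j$ with $q_j\ne0$. Changing $x_j$ moves $\langle q,x\rangle$ by $2|q_j|\in(0,2)$, so at most one value of $x_j$ works.
\end{proof}

\begin{theorem}[Talagrand, \cite{Talagrand}]\label{thm:talagrand}
If $x\in\C_n$ has independent coordinates and $A\subseteq\C_n$ has positive probability, then
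\[
\E\exp\left(\dist(x,\conv A)^2/16\right)\le1/\Pr[x\in A].
\]
\end{theorem}

Let $\varphi(y)=\max(|y|-1,0)^2$ be the squared distance from $y$ to $[-1,1]$. The next lemma is a one-sided relative of the theorem of Friedgut, Kalai and Naor \cite{FKN}.

\begin{lemma}\label{lem:onedim}
Let $q\in\R^n$ be a unit vector and $e$ a signed basis vector. If $\|q\|_\infty\ge3/4$, assume that $\langle q,e\rangle=\|q\|_\infty$. Let $x$ be $p$-random, $\beta\in\R$, and $Y=\langle q,x\rangle+\beta$. Then
\[
\E(Y-\langle e,x\rangle)^2\le C\,\E\varphi(Y).
\]
\end{lemma}

\begin{proof}
We may assume $q_1\ge q_2\ge\dots\ge0$. Put $\delta=1-q_1$, and note that $\Var x_j\ge2p$.

Suppose first that $\delta\le p/2$. Then $q_1\ge3/4$ and $e=e_1$. The variable $Z=Y-q_1x_1$ is independent of $x_1$, and $\E Z^2\ge2p(1-q_1^2)\ge2p\delta\ge4\delta^2$. Given $Z$, with probability at least $p$ we have $x_1Z\ge0$, in which case $|Y|-1=|Z|-\delta$. Hence
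\[
\E\varphi(Y)\ge p\left(\tfrac12\E Z^2-\delta^2\right)\ge\tfrac p4\E Z^2.
\]
Since $\E(Y-x_1)^2\le2\E Z^2+2\delta^2\le3\E Z^2$, we are done.

Now suppose that $\delta>p/2$. As $(Y-\langle e,x\rangle)^2\le8+2\varphi(Y)$, it suffices to show $\E\varphi(Y)\ge c$. Let $K$ be a large constant, $a=\sum_{j\le K}q_j$, and $Z=\beta+\sum_{j>K}q_jx_j$. Given $Z$, with probability at least $p^K$ we have $|Y|=a+|Z|$. This is enough if $a\ge1+p/4$. Otherwise $\sum_{j\le K}q_j^2\le q_1a\le1-p/4$, so $\Var Z\ge p^2/2$, while $q_j\le2/K$ for $j>K$. By the Berry--Esseen theorem, the distribution function of $Z$ is within $O_p(1/K)$ of that of a Gaussian of variance at least $p^2/2$. For large $K$ this gives $\Pr[|Z|\ge2]\ge c$, which is again enough.
\end{proof}

\subsection{Lattices}

We write $\det L$ for the covolume of a lattice $L$ in its span, with $\det\{0\}=1$, and $L^*$ for the dual lattice in that span. A sublattice $L\subseteq\Lambda$ is \emph{primitive} if $L=\Lambda\cap\Span L$. In that case we identify $\Lambda/L$ with the projection of $\Lambda$ orthogonal to $L$. Then $\det\Lambda=\det L\cdot\det(\Lambda/L)$, and $(\Lambda/L)^*$ consists of the elements of $\Lambda^*$ orthogonal to $L$. A lattice is \emph{weakly stable} if all its sublattices have determinant at least $1$.

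\begin{theorem}[Regev--Stephens-Davidowitz, \cite{RS}]\label{thm:RM}
If $L\subset\R^N$ is weakly stable and $\tau=10(\log N+2)$, then $\sum_{v\in L}e^{-\pi\tau^2|v|^2}\le3/2$. In particular, $L$ has at most $\frac32e^{\pi\tau^2R^2}$ points of norm at most $R$.
\end{theorem}

The following construction is one step of the canonical filtration of Stuhler \cite{Stuhler} and Grayson \cite{Grayson}. For $t\ge1$ and $\Lambda\subseteq\Z^N$, let
\[
\phi_t(L)=\rank(L)\log t-\log\det L,\qquad\Phi_t(\Lambda)=\max_{L\subseteq\Lambda}\phi_t(L).
\]
The maximum is attained, and $0\le\Phi_t(\Lambda)\le N\log t$, since sublattices of $\Z^N$ have determinant at least $1$. The standard inequality $\det(L\cap L')\det(L+L')\le\det L\det L'$ gives
\begin{equation}\label{eq:supermod}
\phi_t(L\cap L')+\phi_t(L+L')\ge\phi_t(L)+\phi_t(L').
\end{equation}

\begin{lemma}\label{lem:split}
If $L\subseteq\Lambda$ attains $\Phi_t(\Lambda)$, then $L$ is primitive, and both $t^{-1}(\Lambda/L)$ and $tL^*$ are weakly stable.
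\end{lemma}

\begin{proof}
Passing to $\Lambda\cap\Span L$ would increase $\phi_t$ if $L$ were not primitive. A sublattice of $\Lambda/L$ of rank $r$ has the form $L''/L$, and $\phi_t(L'')\le\phi_t(L)$ says that $\det(L''/L)\ge t^r$. A primitive sublattice of $L^*$ of rank $r$ has the form $(L/L')^*$, and $\phi_t(L')\le\phi_t(L)$ says that its determinant is at least $t^{-r}$. It suffices to check primitive sublattices.
\end{proof}

\subsection{Containers for partners}

On $\R^{2n}=\R^n\times\R^n$ consider the bilinear form
\[
[(x,y),(x',y')]=\langle x,x'\rangle-\langle y,y'\rangle.
\]
Call a set \emph{isotropic} if the form vanishes on all pairs of its elements, equal or not. Matrices with rows $x_i$ and $y_i$ are partners exactly when the vectors $(x_i,y_i)$ form an isotropic set.

The next proposition uses the fingerprint method of Kleitman and Winston \cite{KW}. We measure progress by the potential $\Phi$ instead of by the number of remaining candidates. This is what makes the containers linear.

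\begin{proposition}\label{prop:container}
To every $F\subseteq\C_{2n}$ one can assign an $n\times n$ orthogonal matrix $Q_F$ and a set $T_F\subset\R^n$ with $|T_F|\le e^{n/\ell^3}$ so that the following holds. Every isotropic set $Z\subseteq\C_{2n}$ has a subset $F$ with
\[
|F|\le s:=120\,n\log\ell/\ell
\]
such that $y-Q_Fx\in T_F$ for all $(x,y)\in Z$.
\end{proposition}

\begin{proof}
Put $t=\ell^3$ and $\Delta=\ell/10$. For $F\subseteq\C_{2n}$, define
\begin{align*}
\Lambda_F&=\{w\in\Z^{2n}:[z,w]=0\text{ for all }z\in F\},\\
\mathcal Z_F&=\{z\in\Lambda_F\cap\C_{2n}:\Phi_{t^2}(\Lambda_{F\cup\{z\}})\ge\Phi_{t^2}(\Lambda_F)-\Delta\}.
\end{align*}
Given an isotropic $Z$, start from $F=\emptyset$ and repeatedly add to $F$ an element of $Z\setminus\mathcal Z_F$. We always have $Z\subseteq\Lambda_F$, so each step lowers $\Phi_{t^2}(\Lambda_F)$ by more than $\Delta$. After at most $4n\log t/\Delta=s$ steps, $Z\subseteq\mathcal Z_F$. It remains to find, for each $F$, a pair $Q_F,T_F$ that works for all of $\mathcal Z_F$.

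Fix a sublattice $L$ attaining $\Phi_t(\Lambda_F)$. To $z\in\mathcal Z_F$ we attach two pieces of data: its image in $\Lambda_F/L$, and the restriction $f_z\in L^*$ of the functional $[z,\cdot]$ to $L$. Both have norm at most $\sqrt{2n}$. By Lemma~\ref{lem:split} and Theorem~\ref{thm:RM}, the image takes at most $\exp(O(\ell^2n/t^2))=\exp(O(n/\ell^4))$ values.

We claim that $f_z$ takes at most $e^{\sqrt n}$ values. Let $L_1$ attain $\Phi_{t^2}(\Lambda_{F\cup\{z\}})$. By \eqref{eq:supermod} and the definition of $\mathcal Z_F$,
\[
\phi_{t^2}(L\cap L_1)\ge\phi_{t^2}(L)+\phi_{t^2}(L_1)-\Phi_{t^2}(\Lambda_F)\ge\phi_{t^2}(L)-\Delta.
\]
Let $L'=L\cap\Span(L\cap L_1)$, which satisfies the same inequality. Let $\Gamma=t(L/L')^*\subseteq tL^*$, and let $r$ be its rank. The functional $f_z$ vanishes on $L'$, so $tf_z\in\Gamma$. The inequality for $L'$ reads
\[
r\log t+\log\det\Gamma\le\Delta.
\]
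Since $\Gamma$ is weakly stable, both terms on the left are nonnegative. Hence $r\le\ell$, $\det\Gamma\le e^\Delta$, and $r^{r/2}\le t^r\le e^\Delta$.

Suppose $r\ge1$, and let $\lambda_1\le\dots\le\lambda_r$ be the successive minima of $\Gamma$. Minkowski's second theorem gives $\lambda_1\cdots\lambda_r\le r^{r/2}\det\Gamma\le e^{2\Delta}$. Weak stability and Hadamard's inequality give $\lambda_1\cdots\lambda_{r-1}\ge1$. Thus $\Span\Gamma$ is spanned by at most $\ell$ vectors of $tL^*$ of norm at most $e^{2\Delta}=n^{1/5}$. By Theorem~\ref{thm:RM}, there are at most $\exp(O(\ell^3n^{2/5}))$ such subspaces. Distinct points of $tL^*$ are at distance at least $1$, so each subspace contains at most $(2t\sqrt{2n}+1)^\ell$ of them of norm at most $t\sqrt{2n}$. This proves the claim.

The two pieces of data therefore split $\mathcal Z_F$ into at most $e^{n/\ell^3}$ classes. Two elements of one class differ by an element of
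\[
W=\{w\in\Span L:[w,w']=0\text{ for all }w'\in L\}.
\]
Every $(u,v)\in W$ satisfies $|u|=|v|$. So $W$ is the graph of a linear isometry between subspaces of $\R^n$, which we extend to an orthogonal matrix $Q_F$. Then $y-Q_Fx$ is constant on each class, and we let $T_F$ be the set of its values.
\end{proof}

\section{Proofs}

\subsection{Proof of the nonlinear Odlyzko inequality}

\begin{proof}[Proof of Theorem~\ref{thm:odlyzko}]
No row or column of $Q$ has two entries of absolute value at least $3/4$. Replace each such entry by its sign, and complete these positions arbitrarily to a signed permutation matrix $\pi$. Put $g(x)=|(Q-\pi)x+b|$. This is a convex $2$-Lipschitz function on $\R^n$, and $g(x)^2=4d(Qx+b,\pi x)$ whenever $x$ and $Qx+b$ lie in $\C_n$.

We begin with \eqref{eq:far}. Let $A\subseteq\C_n$ be the event in question, which we may assume is nonempty, and write $\Pr[A]=e^{-h}$. Theorem~\ref{thm:talagrand} and Jensen's inequality give $\E\dist(x,\conv A)^2\le16h$. The map $x\mapsto Qx+b$ is an isometry sending $\conv A$ into $[-1,1]^n$. Therefore
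\[
\sum_{i=1}^n\E\varphi\big((Qx+b)_i\big)\le16h.
\]
Applying Lemma~\ref{lem:onedim} to each row of $Q$ yields $\E g(x)^2\le C_1h$, with $C_1=C_1(p)$.

If $h\ge m/(2C_1)$, we are done. Otherwise, by Markov's inequality, the set $B=\{x\in\C_n:g(x)\le\sqrt m\}$ has probability at least $1/2$. We have $g\le\sqrt m$ on $\conv B$ and $g\ge2\sqrt m$ on $A$. So every point of $A$ is at distance at least $\sqrt m/2$ from $\conv B$, and Theorem~\ref{thm:talagrand} gives $\Pr[A]\le2e^{-m/64}$. This proves \eqref{eq:far}.

For \eqref{eq:rank}, let $r=\rank(Q-\pi)$ and $\Pr[Qx+b\in\C_n]=e^{-h}$. We may assume that $r\ge1$ and $h<\infty$. Then $Q$ is not a signed permutation, so $h\ge p$ by Lemma~\ref{lem:basic}(c). Apply \eqref{eq:far} with $m=(h+\log4)/c$. With probability at least $e^{-h}/2$, the vector $(Q-\pi)x+b$ lies in $\{0,\pm2\}^n$ and has fewer than $m$ nonzero coordinates.

Restrict this vector to $r$ coordinates that index independent rows of $Q-\pi$. The number of possible restrictions is at most
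\[
\sum_{j\le m}\binom rj2^j\le(4/p)^m(1+p/2)^r,
\]
and each has probability at most $(1-p)^r$ by Lemma~\ref{lem:basic}(a). Hence $e^{-h}/2\le(4/p)^me^{-pr/2}$. It follows that $r\le C(h+1)$, and then $r\le C'h$ because $h\ge p$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:smoothed}}

Let $M$ have independent $p$-random rows $x_1,\dots,x_k$, where $k\ge C_0n(\log\ell)^3/\ell$ and $C_0=C_0(p)$ is large. The rows of a partner are denoted by $y_1,\dots,y_k$. To \emph{realign} a partner is to apply one signed permutation to all its rows. A partner is \emph{$m$-close on $I\subseteq[k]$} if, after realignment, $d(x_i,y_i)\le m$ for all $i\in I$. The \emph{flip set} of row $i$ is the set of coordinates on which $x_i$ and $y_i$ differ. We put
\[
m_0=n/\ell^2,\qquad\sigma=1/(40\log\ell),
\]
and use the estimate $\sum_{j\le m}\binom nj\le(en/m)^m$ without comment. Each of the next three propositions holds simultaneously for all partners and all sets $I$.

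\begin{proposition}\label{prop:halve}
Fix $m$ with $m_0\le m\le n$. With probability at least $1-e^{-k}$, every partner which is $m$-close on a set $I$ is $(m/2)$-close on a subset of $I$ of size at least $|I|-\sigma k$.
\end{proposition}

\begin{proof}
Take a partner for which the conclusion fails, realigned so that $d(x_i,y_i)\le m$ for $i\in I$. Apply Proposition~\ref{prop:container} to $\{(x_i,y_i):i\in I\}$. We obtain $F=\{(x_j,y_j):j\in S\}$, where $S\subseteq I$ and $|S|\le s\le\sigma k/2$. Let $\pi=\pi(Q_F)$. More than $\sigma k$ indices $i\in I$ satisfy $d(y_i,\pi x_i)>m/2$, since otherwise realigning by $\pi^{-1}$ would give the conclusion. Hence there is a set $R$, disjoint from $S$ and of size at least $\sigma k/2$, such that for every $i\in R$,
\begin{equation}\label{eq:badrow}
Q_Fx_i+b\in\C_n\quad\text{and}\quad d(Q_Fx_i+b,\pi x_i)\ge m/2\quad\text{for some }b\in T_F.
\end{equation}

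There are at most $4^k$ choices for $S$ and $R$, and at most $\exp(3sm\log\ell)$ choices for the flip sets of the rows in $S$. Fix these choices and condition on $(x_j)_{j\in S}$. This determines $F$, and so $Q_F$, $T_F$ and $\pi$. The events \eqref{eq:badrow} for $i\in R$ are now independent. By \eqref{eq:far}, each has probability at most $2|T_F|e^{-cm/2}\le e^{-cm/4}$. The probability of failure is therefore at most
\[
4^k\exp\left(3sm\log\ell-cm\sigma k/8\right).
\]
For large $C_0$ we have $3s\log\ell\le c\sigma k/16$. Since $m\sigma\to\infty$, the bound is at most $e^{-k}$.
\end{proof}

For nearby partners we use an orthogonal matrix that can be described by few rows.

\begin{lemma}\label{lem:Q}
Suppose that $(x_i)_{i\in I}$ and $(y_i)_{i\in I}$ have the same Gram matrix, and let $U=\Span\{x_i-y_i:i\in I\}$ have dimension $r$. There is an orthogonal matrix $Q$ with $Qx_i=y_i$ for all $i\in I$ such that $Q-\Id$ has row space $U$. It is determined by any $r$ pairs $(x_j,y_j)$ whose differences are linearly independent.
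\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $U$. The vectors $x_i$ and $y_i$ have the same component in $U^\perp$, so $(Px_i)$ and $(Py_i)$ have the same Gram matrix. In particular, they satisfy the same linear relations. Take $r$ pairs with independent differences. A linear relation among their $Px_j$ would also hold among the vectors $Px_j-Py_j=x_j-y_j$, so these $Px_j$ form a basis of $U$. Let $Q$ send $Px_j$ to $Py_j$ and fix $U^\perp$ pointwise. Then $Q$ is orthogonal and $Qx_i=y_i$ for all $i\in I$. The matrix $Q-\Id$ vanishes on $U^\perp$ and its image contains $U$, so its row space is $U$.
\end{proof}

\begin{proposition}\label{prop:local}
There is a constant $K=K(p)$ such that the following holds with probability at least $1-3e^{-k}$. Every partner which is $m_0$-close on a set $I$ with $|I|\ge0.9k$ can be realigned so that the flip sets of all rows in $I$ lie in one set $J$ of size $K$.
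\end{proposition}

\begin{proof}
Realign so that $d(x_i,y_i)\le m_0$ for $i\in I$. Write $v_i=x_i-y_i$, let $r$ be the dimension of $\Span\{v_i:i\in I\}$, and put $r_0=\lceil n/\ell^{3/2}\rceil$. Note that $r_0\log\ell=o(k)$.

\smallskip
\emph{Step 1: the rank is less than $r_0$.} Otherwise there is $R\subseteq I$ of size $r_0$ such that the $v_j$ with $j\in R$ are independent. Equality of the Gram matrices gives
\[
\langle x_i,v_j\rangle=\langle v_i,v_j\rangle-\langle v_i,x_j\rangle\qquad(i\in I\setminus R,\ j\in R).
\]
There are at most $4^k\exp(3km_0\log\ell)$ choices for $I$, $R$ and the vectors $(v_i)_{i\in I}$, each of which lies in $\{0,\pm2\}^n$ and has at most $m_0$ nonzero coordinates. Fix them and condition on $(x_j)_{j\in R}$. Each of at least $0.8k$ independent rows $x_i$ must satisfy a fixed linear system of rank $r_0$. By Lemma~\ref{lem:basic}(a), the total probability is at most
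\[
4^k\exp(3km_0\log\ell-0.8pr_0k)\le e^{-k}.
\]

\emph{Step 2: choosing the alignment.} Let $Q$ be given by Lemma~\ref{lem:Q}. Suppose that $r\ge1$ and that $\rank(Q-\pi)\le r/2$ for some signed permutation $\pi$. Realign by $\pi^{-1}$. The new differences $\pi^{-1}(\pi-Q)x_i$ span a space of dimension at most $r/2$. A signed permutation which fails to fix exactly $u$ basis vectors satisfies $\rank(\pi-\Id)\ge u/2$, as one sees cycle by cycle. Here $\rank(\pi-\Id)\le3r/2$, so each flip set grows by at most $3r$.

Repeat this as long as possible, updating $r$ and $Q$. At the end, the flip sets of the rows in $I$ have size at most $m_0+6r_0\le7r_0$. If $r=0$ we are done. Otherwise
\begin{equation}\label{eq:minimal}
\rank(Q-\pi)>r/2\quad\text{for every signed permutation }\pi.
\end{equation}

\emph{Step 3: the rank and the support are bounded.} The matrix $Q$ is determined by the pairs $(x_j,y_j)$ for $j$ in some set $R\subseteq I$ of size $r$. There are $e^{o(k)}$ flip sets of size at most $7r_0$. Hence there are at most $2^ke^{o(k)r}$ choices for $I$, $R$ and the flip sets of the rows in $R$, uniformly in $1\le r<r_0$. Fix them and condition on $(x_j)_{j\in R}$. This determines $Q$, and at least $0.8k$ further independent rows must satisfy $Qx_i\in\C_n$.

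If \eqref{eq:minimal} holds, then by \eqref{eq:rank} each row does so with probability at most $e^{-cr/2}$. For a large constant $r_1$, the case $r\ge r_1$ thus has probability at most
\[
2^k\sum_{r\ge r_1}\exp\big(r(o(k)-0.4ck)\big)\le e^{-k}.
\]
Next suppose that $r<r_1$ and that some row of $Q$ has more than $K_1$ nonzero entries. By Lemma~\ref{lem:basic}(b), $\Pr[Qx_i\in\C_n]\le C/\sqrt{K_1}$. For a large constant $K_1$, this case has probability at most $2^ke^{o(k)}(C/\sqrt{K_1})^{0.8k}\le e^{-k}$.

In the remaining case, the row space of $Q-\Id$ is spanned by fewer than $r_1$ vectors, each with at most $K_1+1$ nonzero coordinates. This row space contains every $v_i$ with $i\in I$, so we may take $K=r_1(K_1+1)$.
\end{proof}

We now recover the rows that were discarded along the way.

\begin{proposition}\label{prop:rest}
With probability at least $1-e^{-k}$, the following holds. If the flip sets of at least $0.9k$ rows of a partner lie in one set $J$ of size $K$, then $d(x_i,y_i)\le m_0$ for all $i\in[k]$.
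\end{proposition}

\begin{proof}
Let $I$ index those rows, and suppose that $d(x_i,y_i)>m_0$. Let $w$ be equal to $y_i-x_i$ outside $J$ and to $0$ on $J$. Then $w\in\{0,\pm2\}^n$ has at least $m_0/2$ nonzero coordinates. For $j\in I$, the equation $\langle x_i,x_j\rangle=\langle y_i,y_j\rangle$ gives
\[
\langle w,x_j\rangle=\sum_{a\in J}(x_{ia}x_{ja}-y_{ia}y_{ja})\in[-2K,2K].
\]
For fixed $w$ and $j$, this has probability at most $n^{-1/3}$ by Lemma~\ref{lem:basic}(b). A union bound over $w$ and $I$ gives $3^n2^kn^{-0.3k}$, which is at most $e^{-k}$ because $k\ell/n\to\infty$.
\end{proof}

These three propositions reduce rigidity to a finite problem. Call $\mathcal G\subseteq\C_K$ \emph{special} if
\[
\mathcal G=\{x\in\C_K:\langle q,x\rangle\in\{\pm1\}\}
\]
for some unit vector $q\in\R^K$ other than a signed basis vector.

\begin{proposition}\label{prop:finite}
With probability at least $1-(2/5)^k$, either $M$ is rigid, or there are a set $J$ of $K$ columns and a special set $\mathcal G$ containing the restriction to $J$ of every row of $M$.
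\end{proposition}

\begin{proof}
Assume that the conclusions of Propositions~\ref{prop:local} and \ref{prop:rest} hold, as well as that of Proposition~\ref{prop:halve} for each $m=n2^{-j}\ge m_0$. There are at most $4\log\ell$ such values of $m$, so this fails with probability at most $(4\log\ell+4)e^{-k}\le(2/5)^k$.

Every partner is $n$-close on $[k]$. Halving repeatedly, we find that it is $m_0$-close on a set of at least $k-4\sigma k\log\ell=0.9k$ rows. By Propositions~\ref{prop:local} and \ref{prop:rest}, it is $m_0$-close on $[k]$. Now apply Proposition~\ref{prop:local} again, with $I=[k]$. After realignment, the partner agrees with $M$ outside a set $J$ of $K$ columns.

The two $k\times K$ submatrices on $J$ have the same Gram matrix, so a $K\times K$ orthogonal matrix maps the rows of one to the rows of the other. If the partner is not a signed column permutation of $M$, this orthogonal matrix is not a signed permutation. One of its rows then defines the required special set.
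\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothed}]
There are at most $2^{2^K}$ special sets. By Lemma~\ref{lem:basic}(c), each contains a given restricted row with probability at most $1-p$. So Proposition~\ref{prop:finite} gives
\[
\Pr[M\text{ is not rigid}]\le(2/5)^k+n^K2^{2^K}(1-p)^k.
\]

Suppose that $M$ is rigid, and append some rows. A partner of the larger matrix can be realigned so that its first $k$ rows form $M$. Each appended row $x$ and the corresponding row $y$ of the partner then satisfy $M(x-y)=0$. It therefore suffices to bound the probability that $Mw=0$ for some nonzero $w\in\{0,\pm2\}^n$.

This is the Erd\H{o}s--R\'enyi calculation. Let $u$ be the number of nonzero coordinates of $w$, let $u_0$ be a large constant, and use Lemma~\ref{lem:basic}(a) and (b). The range $u\le u_0$ contributes at most $u_0(2n)^{u_0}(1-p)^k$. The range $u_0<u\le k/\ell$ contains at most $e^{2k}$ vectors and contributes at most $e^{2k}(C/\sqrt{u_0})^k\le e^{-k}$. The range $u>k/\ell$ contributes at most $3^nn^{-k/3}\le e^{-k}$. Adding these bounds proves the theorem.
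\end{proof}

For the exact asymptotics we identify the largest special sets.

\begin{lemma}\label{lem:special}
A special set with at least $2^{K-1}$ elements has the form $\{x:x_ax_bx_cx_d=\eta\}$ for four distinct indices $a,b,c,d$ and some $\eta\in\{\pm1\}$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be defined by $q$, and let $T$ be the support of $q$, so that $|T|\ge2$. As in Lemma~\ref{lem:basic}(c), no two points of $\mathcal G$ differ exactly in one coordinate of $T$. Since $|\mathcal G|\ge2^{K-1}$, flipping any coordinate in $T$ exchanges $\mathcal G$ with its complement. Also, membership in $\mathcal G$ does not depend on the other coordinates. Hence $\mathcal G=\{x:\prod_{j\in T}x_j=\eta\}$ for some $\eta$.

If $T=\{a,b\}$, then $(q_a\pm q_b)^2=1=q_a^2+q_b^2$ for one choice of sign, which is impossible. So $|T|\ge3$, and for distinct $a,b\in T$ all four values of $(x_a,x_b)$ occur in $\mathcal G$. Flipping both coordinates preserves $\mathcal G$, so $|q_a|+|q_b|$ and $\big||q_a|-|q_b|\big|$ both lie in $\{0,1\}$. This forces $|q_a|=|q_b|=1/2$, and therefore $|T|=4$.
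\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p=1/2$. By Proposition~\ref{prop:finite} and Lemma~\ref{lem:special}, the probability that $M$ is not rigid and has no closed quadruple is at most
\[
(2/5)^k+n^K2^{2^K}\left(\tfrac12-2^{-K}\right)^k\le\left(\tfrac12-c\right)^k,
\]
since $\log n=o(k)$.

Four given columns form a closed quadruple with probability $2^{1-k}$, and these events are pairwise independent. So a closed quadruple exists with probability $(1+O(n^42^{-k}))\binom n42^{1-k}$.

It remains to check that switching almost always gives a new partner. Condition on four given columns having product equal to the all-ones vector; the other sign is symmetric. In each row independently, the first switched column agrees with the first old column with probability $3/4$. It agrees with each of the other three with probability $1/4$, and with each remaining column of $M$ with probability $1/2$. Thus it equals a column of $M$ up to sign with conditional probability at most $2n(3/4)^k$. Consequently, the probability that $M$ is rigid and has a closed quadruple is at most $2n(3/4)^k\binom n42^{1-k}$. The three estimates together give the theorem.
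\end{proof}

\subsection{Proofs of Proposition~\ref{prop:lower} and Corollary~\ref{cor:sets}}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $G=MM^T$ and $D=\binom k2$. Since $\E\sum_{i<j}G_{ij}^2=Dn$, with probability at least $1-1/\ell$ we have $\sum_{i<j}G_{ij}^2\le Dn\ell$. By a volume bound, the number of points of $\Z^D$ in this ball is at most
\[
(C\sqrt{n\ell})^D\le2^{(1+o(1))k^2\log_2n/4}\le2^{(1-\varepsilon/5)kn}.
\]
Each $G$ is the Gram matrix of at most $2^nn!=2^{o(kn)}$ rigid matrices. Hence $M$ is rigid with probability at most $1/\ell+2^{-\varepsilon kn/6}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
Form a sign matrix with rows $x_0,\dots,x_k$, where $x_0$ is the all-ones vector and $x_{uj}=1$ exactly when $u\in A_j$. This identifies multisets of $n$ subsets of $[k]$ with orbits of $(k+1)\times n$ sign matrices under signed column permutations. For $u,v\in[k]$,
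\[
\langle x_0,x_u\rangle=2\lambda(u,u)-n,\qquad
\langle x_u,x_v\rangle=n-2\lambda(u,u)-2\lambda(v,v)+4\lambda(u,v).
\]
So the Gram matrix and the codegrees determine each other, and the multiset is determined by its codegrees exactly when the matrix is rigid. Multiplying the columns by independent uniform signs does not affect rigidity and makes the matrix uniformly random. Now apply Theorem~\ref{thm:main} with $k+1$ rows.
\end{proof}

\end{document}
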